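\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, latexsym, bm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\n}{{\mathbb N}}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\bz}{\bm z}
\newcommand{\bh}{\bm h}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{The number of exceptional sets of integral quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11E12, 11E25}
\keywords{Integral quadratic forms, exceptional sets, almost universal lattices, higher dimensional partitions}

\begin{abstract}
Chan and Oh proved that the number $e_n(m)$ of $n$-exceptional sets of size $m$ is positive and finite. We show that for every $n\ge 27$ the order of magnitude of $\log e_n(m)$ is $m^{1-2/(r(r+1))}$, where $r=\lfloor n/2\rfloor$. For every $n\ge 6$ we prove a law of the same kind for the sets of size at most $m$, and we show that their members have discriminant $O_n(m)$, which is best possible. For $n\le 5$ we prove that $\log e_n(m)=O(m\log m)$.
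\end{abstract}

\maketitle

\section{Introduction}

Suppose that a positive definite integral quadratic form represents all such forms in $n$ variables, apart from $m$ equivalence classes. How large can the missing forms be? In how many ways can the list of missing forms turn out? In this paper we study both questions when $n$ is fixed and $m$ grows.

We use the language of lattices as in \cite{om}, and the notation of \cite[Chapter 4]{cs} for root lattices and their glue vectors. A $\z$-lattice is always positive definite, with quadratic map $Q$ and bilinear form $B$, and it is {\em integral} if $B$ takes integer values on it. It is {\em maximal} if it is integral and no larger lattice on the same space is integral. The discriminant and the successive minima (values of $Q$) of $N$ are written $dN$ and $\mu_1(N)\le\mu_2(N)\le\cdots$. We identify a lattice with its class or with a Gram matrix when convenient. Implied constants may depend on $n$, and $\n$ contains $0$.

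For an integral lattice $L$, let $\mathcal E_n(L)$ be the set of classes of integral lattices of rank $n$ which $L$ does not represent. Sets of this form are called {\em $n$-exceptional sets}, and $L$ is {\em almost $n$-universal} if $\mathcal E_n(L)$ is finite. Let $e_n(m)$ be the number of $n$-exceptional sets of size $m$, and $e_n^*(m)$ the number of those of size at most $m$. By the finiteness theorem of Kim, Kim and Oh \cite{kko}, every set $\mathcal S$ of classes of rank $n$ has a finite subset, called a {\em criterion set}, such that an integral lattice representing this subset represents all of $\mathcal S$.

The main theorem of Chan and Oh \cite{co} states that
$$1\le e_n(m)<\infty\qquad\text{for all } m,n\ge1.$$
The values $e_1(1)=9$ and $e_1(2)=73$ are found in \cite{b} and \cite{bd}. Later papers treat the uniqueness of criterion sets and their analogues over number fields; see \cite{co2, kkr, klo}. We know of no earlier estimate for the growth of $e_n(m)$, or for the members of an $n$-exceptional set in terms of its size. For $n\ge6$, put
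$$r=r(n):=\begin{cases}2&\text{if } n=6,\\ \lfloor n/2\rfloor&\text{if } n\ge7.\end{cases}$$

\begin{thm}\label{main}
Let $n\ge27$ or $n\in\{6,13,16,21,23,24,25\}$. Then for all sufficiently large $m$,
$$\log e_n(m)\asymp m^{1-\frac{2}{r(r+1)}}.$$
\end{thm}

The exponent has a geometric meaning. Let $\rho=\rho(n)$ be the number of indices $i$ such that $\mu_i$ is unbounded on the union of all finite $n$-exceptional sets.

\begin{thm}\label{general}
Let $n\ge6$.
\begin{enumerate}
\item Every member of an $n$-exceptional set of size $m$ has discriminant $O(m)$.
\item We have $1\le\rho\le r$, and for all sufficiently large $m$,
$$\log e_n^*(m)\asymp\begin{cases}m^{1-\frac{2}{\rho(\rho+1)}}&\text{if }\rho\ge2,\\ \log m&\text{if }\rho=1.\end{cases}$$
\end{enumerate}
\end{thm}

Part (1) is best possible, because the set of size $m$ constructed in \cite[Section 5]{co} has a member of discriminant $\gg m$. Part (2) shows that the growth is slower than exponential for every $n\ge6$. This fails for $n=1$.

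\begin{thm}\label{small}
For every $n\ge1$ and $m\ge2$ we have $\log e_n^*(m)\ll m\log m$. Moreover, $e_1(m)\ge2^{\lfloor m/3\rfloor}$.
\end{thm}

We prove that $\rho=r$ for the values of $n$ in Theorem \ref{main}. We do not determine $\rho(n)$ for the other fourteen values of $n\ge6$, nor the exact order of growth for $n\le5$.

Sections 2 and 3 show that, for $n\ge6$, a finite exceptional set is described by a bounded number of partitions of dimension $\rho(\rho+1)/2$. The tools are the local-global principles of J\"ochner--Kitaoka \cite{jk} and Schulze-Pillot \cite{sp}. Theorems \ref{general}, \ref{main} and \ref{small} are proved in Sections 4, 5 and 6, respectively. Only the last one uses the recent equidistribution theorem of \cite{elmw}.

\section{Translation of Gram matrices}

We write $S\ge S'$ if $S-S'$ is positive semidefinite, and $\Gamma(\bx)$ for the Gram matrix of a tuple $\bx$ of vectors. The following facts from reduction theory will be used freely; see \cite[Chapter 12]{ca}.
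\begin{enumerate}
\item[(R1)] The (Minkowski) reduced matrices $G=(g_{ij})$ are the points with $g_{11}>0$ of a rational polyhedral cone. They satisfy $2|g_{ij}|\le g_{ii}\le g_{jj}$ for $i<j$, $g_{ii}\asymp\mu_i(G)$, and $G\ge c\diag(g_{11},\ldots,g_{nn})$ with $0<c=c(n)\le1$.
\item[(R2)] For fixed $t$, the positive definite matrices with $g_{ii}\le tg_{i+1,i+1}$, $|g_{ij}|\le tg_{ii}$ and $\prod g_{ii}\le t\det G$ form a {\em Siegel set}. It contains a bounded number of Gram matrices of any one class.
\end{enumerate}

We need the theorem of Hsia, Kitaoka and Kneser \cite{hkk} with congruence conditions \cite{jk}; see also \cite{ckko}. It reads as follows. Let $W$ be an integral lattice of rank at least $2s+3$, and let $a$ be a positive integer. If $N$ has rank $s$ and $\mu_1(N)$ is large enough in terms of $W$ and $a$, then for any representations $\sigma_p:N_p\to W_p$, one for each prime, there is a representation $\sigma:N\to W$ with $\sigma\equiv\sigma_p \bmod aW_p$ for all $p$.

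\begin{lem}\label{coset}
Let $W$ be an integral lattice of rank at least $2s+3$, and let $\bh\in(\q W)^s$. There is a positive integer $q$ such that every positive definite matrix in $\Gamma(\bh+W^s)+q\Sym_s(\z)$ of sufficiently large minimum belongs to $\Gamma(\bh+W^s)$.
\end{lem}
\begin{proof}
We claim that the compact set $\Omega_p=\Gamma(\bh+W_p^s)$ is open in $\Sym_s(\q_p)$. Regard $\by\in\bh+W_p^s$ as a linear map $\q_p^s\to\q_pW$, of rank $t$ say. Its image lies in a nondegenerate subspace $V$ of dimension at most $2t$. Since $\dim V^\perp\ge2(s-t)+3$, the space $V^\perp$ has a totally isotropic subspace $Z$ of dimension $s-t$. Choose $\bz\in(Z\cap W_p)^s$ which is injective on $\ker\by$. Then $\by+\bz$ is injective and $\Gamma(\by+\bz)=\Gamma(\by)$. The map $\Gamma$ is a submersion at every injective tuple, and the claim follows.

For almost all $p$, we have $\bh\in W_p^s$ and $W_p$ splits off $s$ hyperbolic planes, so that $\Omega_p=\Sym_s(\z_p)$. Hence there is a $q$ such that every $\Omega_p$ is invariant under translation by $q\Sym_s(\z_p)$. A matrix $S$ as in the statement therefore equals $\Gamma(\by_p)$ with $\by_p\in\bh+W_p^s$, for every $p$. Choose $a$ with $a\bh\in W^s$, and apply the theorem above to $a^2S$ and the local representations $a\by_p$.
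\end{proof}

For semidefinite increments, the condition on the minimum can be removed.

\begin{prop}\label{translate}
Let $W$ be an integral lattice of rank at least $2s+3$. There is a positive integer $q$ such that, for every $\bx\in(W^\#)^s$ and every $P\ge0$ in $\Sym_s(\z)$, some $\bx'\in\bx+W^s$ satisfies $\Gamma(\bx')=\Gamma(\bx)+qP$.
\end{prop}
\begin{proof}
Suppose that $(\bx_j,P_j)$ is a counterexample for $q=j!$, and put $G_j=\Gamma(\bx_j)+j!P_j$. These matrices have a common denominator. After a change of basis of $\z^s$, each $G_j$ consists of a zero block followed by a reduced block. Pass to a subsequence along which the first $t$ diagonal entries are bounded and the others tend to infinity. For large $j$ the first $t$ diagonal entries of $P_j$ vanish, hence so do its first $t$ rows. Since $P_j\ne0$, we have $t<s$.

Passing to a further subsequence, we may assume that the first $t$ rows of $G_j$, the first $t$ vectors $x_1,\ldots,x_t$ of $\bx_j$, and the coset $\bx_j+W^s$ do not depend on $j$. Let $W'$ be the orthogonal complement of $x_1,\ldots,x_t$ in $W$. Its rank is at least $2(s-t)+3$. The last $s-t$ vectors of $\bx_j$ are constant modulo $W'$, so they can be written as $\bz+\by_j$, where $\bz$ is fixed and orthogonal to $W'$, and $\by_j\in(\q W')^{s-t}$ lies in a fixed coset of $W'^{s-t}$.

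Let $P_j'$ be the lower right block of $P_j$. The matrix $\Gamma(\by_j)+j!P_j'$ differs from the lower right block of $G_j$ by the fixed matrix $\Gamma(\bz)$. By (R1), its least eigenvalue tends to infinity. For large $j$, Lemma \ref{coset} shows that it equals $\Gamma(\by_j')$ with $\by_j'\in\by_j+W'^{s-t}$. Replacing $\by_j$ by $\by_j'$ in $\bx_j$ gives a contradiction.
\end{proof}

\section{Almost universal lattices}

Throughout this section and the next, $n\ge6$. Our aim here is to show that at most $r$ successive minima of an exception can be large. The use of $D_{n-1}$ in the first lemma comes from \cite[Section 5.3]{co}.

\begin{lem}\label{family}
There is a finite family $\mathcal F$ of integral lattices such that every almost $n$-universal lattice represents a member of $\mathcal F$, and every $F\in\mathcal F$ has the following properties:
\begin{enumerate}
\item $F$ represents $I_{n-1}\perp D_{n-1}$ and all integral lattices of rank at most $n-1$;
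\item $\rank F\ge n+r+3$;
\item for every prime $p$, the bilinear form on $F/pF$ has rank at least $n+3$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $L$ be almost $n$-universal. If $N$ has rank $n-1$, then $L$ represents $N\perp\langle a\rangle$ for some $a$, and hence $N$. Thus $L=I_t\perp L'$, where $t\ge n-1$ and $L'$ does not represent $1$. The integral lattices $D_{n-1}+\z(g+z)$, with $g=(\frac12,\ldots,\frac12)$ and $z$ orthogonal to $D_{n-1}$, fall into infinitely many classes, so $L$ contains one of them. The root lattice $D_{n-1}$ lies in $I_t$ or in $L'$. In the first case $\q D_{n-1}\cap I_t\cong I_{n-1}$, and this lattice has a vector whose inner product with $g+z$ is $\frac12$. So $D_{n-1}\subseteq L'$.

Let $F\subseteq L$ be generated by $I_{n-1}\perp D_{n-1}$ and by copies of the members of a fixed criterion set for the lattices of rank $n-1$. There are finitely many possibilities for the class of $F$, and (1) holds. The rank in (3) is at least $2n-3$ for even $n$ and at least $2n-4$ for odd $n$, which proves (3).

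For $n\ge9$, (2) follows from $\rank F\ge2n-2$. For $n=6,7,8$ we need $\rank F\ge2n-1$. In these cases $I_{n-1}$ is the only proper integral overlattice of $D_{n-1}$, so $\rank F=2n-2$ would give $F=I_{n-1}\perp D_{n-1}$. Then $A_{n-1}$ would lie in one of the two summands, which is impossible because $n$ is not a square.
\end{proof}

Call a representation $\sigma:K\to F$, over $\z$ or $\z_p$, {\em full} if every linear form on $K$ is equal to $B(\sigma(\cdot),y)$ for some $y\in F$ with $Q(y)$ divisible by $2$. A full representation is primitive.

\begin{lem}\label{full}
Every integral lattice $K$ of rank $k<n-r$ has a full representation by every $F\in\mathcal F$.
\end{lem}
\begin{proof}
If $2k\le n-1$, then $F$ represents $\left(\begin{smallmatrix}K&I\\ I&2tI\end{smallmatrix}\right)$ for large $t$, and we are done. The only other case is $n=6$, $k=3$.

Every localization of $I_8$ is the orthogonal sum of $\langle1,-1\rangle$ and three hyperbolic planes, so it represents $K$ primitively. Since $I_8$ has class number one, we may regard $K$ as a primitive sublattice of $I_8$. The eight coordinates then generate the linear forms on $K$. Four of them have sum zero modulo $2$. Indeed, among eight elements of $\mathbb F_2^3$ there are either two disjoint pairs of equal elements, or six distinct elements; in the latter case two different pairs have the same sum, and they are disjoint. Thus $K\subseteq I_4\perp D_4\subseteq I_5\perp D_5$. Each of the eight coordinates is the inner product with a root $e_i+e_5$ of $I_5$ or of $D_5$, so this representation is full.
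\end{proof}

The next lemma is a form of Witt's theorem. Its proof uses the classical Eichler transformations, and we include it because of the prime $2$.

\begin{lem}\label{witt}
Let $U$ be a unimodular $\z_p$-lattice, which is odd if $p=2$. If $\sigma,\tau:K\to U$ are full representations, then $\tau=\phi\sigma$ for some $\phi\in O(U)$.
\end{lem}
\begin{proof}
Let $x_1,\ldots,x_k$ be the image under $\sigma$ of a basis of $K$. Choose $y_j\in U$ with $B(x_i,y_j)=\delta_{ij}$ and $2\mid Q(y_j)$, and write $B(y_i,y_j)=c_{ij}+c_{ji}$ with $c_{ij}\in\z_p$. Let $\widetilde U$ be the orthogonal sum of $U$ and $k$ hyperbolic planes, with hyperbolic pairs $(e_j,f_j)$. The vectors $x_j$ and $y_j+e_j-\sum_lc_{jl}f_l$ span a unimodular lattice $J\cong\left(\begin{smallmatrix}K&I\\ I&0\end{smallmatrix}\right)$. If $p=2$ and $v\in U$ has odd norm, then
\begin{equation}\label{odd}
w=v-\sum_jB(v,x_j)y_j
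\end{equation}
has odd norm and is orthogonal to $\sigma(K)$. The vector $w-\sum_jB(w,y_j)f_j$ then shows that $J^\perp$ is odd. By \cite[92:1, 93:16]{om}, the class of $J^\perp$ does not depend on $\sigma$. Hence $\tau=\phi\sigma$ for some $\phi\in O(\widetilde U)$.

To remove the hyperbolic planes one at a time, it suffices to show that a hyperbolic pair $(e',f')$ orthogonal to $\tau(K)$ can be moved to any other such pair $(e,f)$ by an isometry fixing $\tau(K)$ pointwise. For $u$ orthogonal to $e$, $f$ and $\tau(K)$ with $2\mid Q(u)$, the map
$$\psi_{e,u}(x)=x+B(x,e)u-B(x,u)e-\tfrac12Q(u)B(x,e)e$$
is such an isometry, and so is $\psi_{f,u}$. Write $e'=ae+bf+u$ and $f'=a'e+b'f+u'$ with $u,u'$ orthogonal to $e,f$. Both $Q(u)$ and $Q(u')$ are divisible by $2$. If neither $a$ nor $b$ is a unit, then $B(u,u')$ is a unit, and applying $\psi_{e,u'}$ makes $a$ a unit. So, interchanging $e$ and $f$ if necessary, we may assume that $a$ is a unit. Now $\psi_{f,-u/a}$ sends $e'$ to $ae$, and after rescaling the pair we have $e'=e$. Then $b'=1$, and $\psi_{e,-u'}$ fixes $e$ and sends $f'$ to $f$.
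\end{proof}

\begin{lem}\label{extend}
Let $F\in\mathcal F$, let $\sigma:K\to F$ be full, and let $K$ be primitive in a maximal lattice $M$ of rank $n$. Then $\sigma$ extends to a representation $M_p\to F_p$ for every $p$.
\end{lem}
\begin{proof}
Take a basis of $\sigma(K)$, together with the vector \eqref{odd} if $p=2$. These vectors are independent in the quotient of $F/pF$ by its radical. Completing them to a basis of this quotient and lifting, we obtain a unimodular lattice $U\subseteq F_p$ of rank at least $n+3$ which contains them. A primitive representation by $U$ is full if $p$ is odd, or if $p=2$ and its image is orthogonal to a vector of odd norm. In particular, $\sigma:K_p\to U$ is full.

The space $\q_pU$ represents $\q_pM$, and the complement, having dimension at least $3$, represents a unit $\epsilon$. So $M_p\perp\langle\epsilon\rangle$ is contained in a maximal lattice $U'$ on $\q_pU$. We claim that $U'\cong U$. For odd $p$ this is \cite[91:2]{om}. Let $p=2$. No nonzero element of $U'^\#/U'$ has integral norm. Hence $Q$ embeds the $2$-torsion of this group into $\frac12\z/\z$, and there is no element $x$ of order $4$, as $Q(2x)=B(4x,x)$ would be integral. Thus $\ord_2dU'\le1$, and so $U'$ is unimodular. It is also odd, and the claim follows from \cite[93:16]{om}.

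We obtain a representation $M_p\to U$, primitive by maximality, whose restriction to $K_p$ is full. Lemma \ref{witt} completes the proof.
\end{proof}

\begin{lem}\label{cyclic}
Let $K\subseteq N\subseteq M\subseteq F$ be integral $\z_p$-lattices. Suppose that $M$ is maximal, $K$ is primitive in $M$, $M/N$ is finite and cyclic, and the orthogonal complement of $M$ in $F$ is isotropic. Then the inclusion of $K$ extends to a primitive representation $N\to F$.
\end{lem}
\begin{proof}
Let $z\in F$ be a primitive isotropic vector orthogonal to $M$. The quotient of $F\cap\q_p(M+\z_pz)$ by $\z_pz$ is an integral overlattice of $M$, so $M\oplus\z_pz$ is primitive in $F$. Let $f=[M:N]$, and choose a linear form $\lambda:M\to\z_p$ vanishing on $K$ with $N=\lambda^{-1}(f\z_p)$. The isometry $x\mapsto x+f^{-1}\lambda(x)z$ maps $N$ onto the kernel of the linear form $x+tz\mapsto\lambda(x)-ft$ on $M\oplus\z_pz$. This kernel is primitive.
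\end{proof}

We now use the following case of Schulze-Pillot's refinement \cite[Theorem 8, Corollary 9]{sp} of the theorem of Ellenberg and Venkatesh \cite{ev}. Let $\sigma:K\to F$ be a representation, where $\rank F\ge n+5$ and $K$ may be zero, and let $w\nmid2\,dK\,dF$ be a prime. There is a constant $C(\sigma,w)$ such that $F$ represents every lattice $N\supseteq K$ of rank $n$ for which
\begin{itemize}
\item $\sigma$ extends to a primitive representation $N_p\to F_p$ for every $p$;
\item $\ord_wdN\le2$;
\item the orthogonal complement of $K$ in $N$ has minimum at least $C(\sigma,w)$.
\end{itemize}
The idea of reaching such conditions by passing to an overlattice whose minimum is still large is due to Kitaoka \cite{ki}.

\begin{prop}\label{bounded}
For every $F\in\mathcal F$, the function $\mu_{n-r}$ is bounded on $\mathcal E_n(F)$.
\end{prop}
\begin{proof}
Otherwise there are $k$ with $0\le k<n-r$ and lattices $N_j\in\mathcal E_n(F)$ whose first $k$ minima are bounded, while $\mu_{k+1}(N_j)\to\infty$. Let $M_j\supseteq N_j$ be maximal of rank $n$. Let $K_j$ be the intersection of $M_j$ with the space spanned by independent vectors attaining the first $k$ minima of $N_j$. As $dK_j$ is bounded, we may assume that $K_j=K$ for all $j$. Fix a full representation $\sigma:K\to F$ and distinct primes $w_0,\ldots,w_n$ not dividing $2\,dK\,dF$. Put $C=\max_iC(\sigma,w_i)$.

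Let a bar denote the projection orthogonal to $K$. Then $\mu_1(\overline N_j)\to\infty$, and all inner products in $\overline M_j$ lie in $(dK)^{-1}\z$. So the set $\Sigma_j$ of nonzero $v\in\overline M_j$ with $Q(v)\le C$ has at most $b$ elements, where $b\ge1$ is independent of $j$. Let $H_{ij}$ be the quotient of $\overline M_j/\overline N_j$ by its $w_i$-primary part.

We claim that, for large $j$, there is an $i$ such that every element of $\Sigma_j$ has order greater than $b$ in $H_{ij}$. If not, then for each $i$ there is a nonzero $v_i\in\overline M_j$ with $Q(v_i)\le b^2C$ whose class modulo $\overline N_j$ is $w_i$-primary. These $n+1$ vectors are dependent, and their Gram matrix belongs to a fixed finite set. So there is a nontrivial relation $\sum a_iv_i=0$ with bounded integer coefficients. By primary decomposition, every $a_iv_i$ lies in $\overline N_j$. This is impossible for large $j$.

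Fix such $j$ and $i$. Each element of $\Sigma_j$ is killed by a proportion less than $1/b$ of the characters of $H_{ij}$, so some character kills none of them. Let $N$ be its kernel in $M_j$. Then $N\supseteq N_j+K$, $\mu_1(\overline N)>C$, and $M_j/N$ is cyclic of order prime to $w_i$. In particular $\ord_{w_i}dN=\ord_{w_i}dM_j\le2$. Since $\rank F\ge n+5$, Lemmas \ref{extend} and \ref{cyclic} give primitive local extensions of $\sigma$ to $N$. Therefore $F$ represents $N$, and hence $N_j$, which is a contradiction.
\end{proof}

\section{Counting finite exceptional sets}

This section proves Theorem \ref{general}. Lemma \ref{family} and Proposition \ref{bounded} give $\rho\le r$. We have $\rho\ge1$ because finite exceptional sets of all sizes exist \cite{co}.

Let $1\le s\le r$. By an {\em $s$-head} we mean the first $n-s$ rows $\eta$ of a positive definite matrix in $\Sym_n(\z)$. For $S\in\Sym_s(\z)$, let $\eta[S]$ be the symmetric matrix with these rows and with lower right block $S$.

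\begin{lem}\label{stable}
For every $s$-head $\eta$ there is a positive integer $q$ with the following property. If an integral lattice $L$ contains a member of $\mathcal F$ and represents $\eta[S]$, then it represents $\eta[S+qP]$ for all $P\ge0$ in $\Sym_s(\z)$.
\end{lem}
\begin{proof}
Let $F\subseteq L$ be in $\mathcal F$, and let $x_1,\ldots,x_n\in L$ have Gram matrix $\eta[S]$. Let $W$ consist of the vectors of $F$ orthogonal to $x_1,\ldots,x_{n-s}$. The projections of these $n-s$ vectors to $\q F$ lie in $F^\#$ and have bounded norm, so there are finitely many possibilities for $W$. Also $\rank W\ge r+s+3\ge2s+3$. Let $q$ be a common multiple of the integers which Proposition \ref{translate} attaches to these lattices. Apply that proposition to the projections of $x_{n-s+1},\ldots,x_n$ to $\q W$, which lie in $W^\#$. It shows that adding suitable vectors of $W$ to $x_{n-s+1},\ldots,x_n$ increases $S$ by $qP$. The head is unchanged.
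\end{proof}

\subsection{The upper bounds}

Let $|\mathcal E_n(L)|=m$, and let $G=(g_{ij})$ be a reduced Gram matrix of an exception of $L$. By Proposition \ref{bounded}, its $r$-head belongs to a fixed finite set, so one integer $q$ serves for all these heads in Lemma \ref{stable}. With $c$ as in (R1), the matrices
$$G-q\diag(0,\ldots,0,t_{n-r+1},\ldots,t_n),\qquad t_i\in\z,\quad 0\le t_i\le cg_{ii}/2q,$$
are positive definite, lie in a fixed Siegel set, and are not represented by $L$. By (R2),
$$m\gg\prod_{i>n-r}g_{ii}\gg\det G.$$
This proves part (1) of the theorem.

A {\em down-set} in a partially ordered set is a subset which contains, with any element, all smaller ones. An {\em orthant} of dimension $t$ is a set $G_0+\n P_1+\cdots+\n P_t$ of reduced integral matrices, where the $P_i\ge0$ are linearly independent. We identify it with $\n^t$, ordered coordinatewise.

\begin{lem}\label{orthant}
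Let $1\le s\le r$ and $b>0$. The reduced integral matrices with $\mu_{n-s}\le b$ can be covered by finitely many orthants of dimension at most $s(s+1)/2$ with the following property. If an integral lattice $L$ contains a member of $\mathcal F$, then in each orthant the matrices not represented by $L$ form a down-set.
\end{lem}
\begin{proof}
Only finitely many $s$-heads occur. The real reduced matrices with a given head form a rational polyhedron. It is the sum of a polytope $\Pi$ and a cone with finitely many generators. The generators are semidefinite, their first $n-s$ rows vanish, and we may take them in $q\Sym_n(\z)$, with $q$ from Lemma \ref{stable}. By Carath\'eodory's theorem, an integral point of the polyhedron can be written as
$$G+\sum t_iP_i=\Big(G+\sum(t_i-\lfloor t_i\rfloor)P_i\Big)+\sum\lfloor t_i\rfloor P_i$$
with $G\in\Pi$, $t_i\ge0$, and linearly independent generators $P_i$. The first term on the right is a bounded integral point of the polyhedron. This gives the orthants, and Lemma \ref{stable} gives the last assertion.
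\end{proof}

The following bound for higher dimensional partitions is due to Bhatia, Prasad and Arora \cite{bpa}. We include a short proof.

\begin{lem}\label{partition}
For $\delta\ge2$, there are at most $\exp O_\delta(m^{1-1/\delta})$ down-sets in $\n^\delta$ with at most $m$ points.
\end{lem}
\begin{proof}
For $\delta=2$ this is the classical bound for the partition function. Let $\delta\ge3$. Every point of the down-set has a coordinate less than $m^{1/\delta}$, so the down-set is determined by its slices $t_i=u$ with $u<m^{1/\delta}$. For fixed $i$, their sizes $m_u$ are nonincreasing with sum at most $m$, and can be chosen in $\exp O(\sqrt m)$ ways. By H\"older's inequality, $\sum_um_u^{1-1/(\delta-1)}\ll m^{1-1/\delta}$. The lemma follows by induction.
\end{proof}

Put $\delta=\rho(\rho+1)/2$ and apply Lemma \ref{orthant} with $s=\rho$. An exceptional set of size at most $m$ is determined by a bounded number of down-sets in $\n^\delta$, each of which has $O(m)$ points by (R2). This proves the upper bound in part (2), by Lemma \ref{partition} if $\rho\ge2$ and trivially if $\rho=1$.

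\subsection{The lower bound}

If $\rho=1$, it is enough to note that $e_n^*(m)\ge m$ by \cite{co}. Let $\rho\ge2$. For each large integer $X$ we will construct at least $2^{c'X^{\delta-1}}$ exceptional sets of size $O(X^\delta)$, where $c'>0$ is fixed. This gives the required bound.

By the definition of $\rho$, there are a $\rho$-head $\eta$, almost $n$-universal lattices $L_j$, and matrices $S_j$ whose least eigenvalues tend to infinity, such that $L_j$ does not represent $\eta[S_j]$. We may assume that all $S_j$ are congruent to a fixed $S_0$ modulo the integer $q$ of Lemma \ref{stable}, with $\eta[S_0]$ positive definite.

By Proposition \ref{bounded} and Lemma \ref{orthant} with $s=r$, finitely many orthants cover the reduced Gram matrices of the exceptions of all members of $\mathcal F$. Call the pairs $(G_0,P_i)$ arising from these orthants {\em edges}. Let $(G,P)$ be either an edge or the {\em extra pair} $(\eta[S_0],0\oplus I_\rho)$. The matrices $G+tP$, $t\in\n$, have distinct determinants, so one of them has a representation $\xi:\z^n\to L_j$. Let $M_j\subseteq L_j$ be generated by a member of $\mathcal F$ and by the sets $\xi(\ker P)$, one for each pair. It has a bounded number of generators of bounded norm. Passing to a subsequence, we may assume that all $M_j$ are isometric to $M:=M_1$. Then
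\begin{equation}\label{miss}
M\text{ represents no }\eta[S]\text{ with }S\equiv S_0\bmod q,
\end{equation}
for otherwise it would represent $\eta[S_j]$ for large $j$, by Lemma \ref{stable}. From now on we use only the maps $\xi$ into $L_1$. Let $\xi^*$ be the one for the extra pair, and let $\eta[S^*]$ be its Gram matrix.

Let $R$ be a Gram matrix of the root lattice $A_\rho$. There are $\gg X^\delta$ matrices $S\equiv S_0\bmod q$ with $\frac{19}{20}XR\le S\le\frac{21}{20}XR$, and $\ell(S)=\operatorname{tr}(R^{-1}S)$ takes $O(X)$ values on them. So $\ell$ is constant on a set of $\gg X^{\delta-1}$ of them. Join two members $S\ne S'$ of this set if
\begin{equation}\label{join}
S'\ge g^{t}(S-S^*)g\quad\text{for some nonzero integral matrix }g.
\end{equation}
For large $X$, such a $g$ is an endomorphism of $A_\rho$ with $Q(gx)\le\frac76Q(x)$, so it maps each root to a root or to $0$. If it killed some root, there would be roots $\alpha,\beta$ with $B(\alpha,\beta)=-1$, $g\alpha=0$ and $g\beta\ne0$. Then $g$ would map $\alpha+2\beta$, of norm $6$, to a vector of norm $8$, which is impossible. Hence $g$ preserves the norms of all roots, and so it is an isometry.

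It follows that $S'-g^t(S-S^*)g$ is an integral semidefinite matrix on which $\ell$ takes the fixed value $\ell(S^*)$. So for each $S$, condition \eqref{join} holds for only $O(1)$ matrices $S'$. We can therefore select a subset $\mathcal B$ with $|\mathcal B|\gg X^{\delta-1}$ in which no two members are joined.

Choose an integer $Y=O(X)$ larger than all diagonal entries of the $\eta[S]$, $S\in\mathcal B$, and let $\mathcal T\subseteq\mathcal B$. For each edge $(G,P)$, take a lattice $Z_{G,P}$ and a surjection $\zeta_{G,P}:\z^n\to Z_{G,P}$ with Gram matrix $YP$. For each $S\in\mathcal T$, take a lattice $Z_S$ and a surjection $\zeta_S:\z^n\to Z_S$ with Gram matrix $0\oplus(S-S^*)$. In the orthogonal sum of $L_1$ and all these lattices, let $L_{\mathcal T}$ be generated by $M$, the images of the maps $\xi+\zeta_{G,P}$ (with $\xi$ belonging to that edge), and the images of the maps $\xi^*+\zeta_S$. Since $\xi(\ker P)\subseteq M$ for every pair, we have $L_{\mathcal T}\cap L_1=M$.

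For each edge, $L_{\mathcal T}$ represents $G+tP$ for some $t=O(X)$. By the down-set property, all its exceptions have $\mu_n=O(X)$. Thus $\mathcal E_n(L_{\mathcal T})$ is finite, so its members also have $\mu_{n-\rho}=O(1)$. By (R1), its size is $O(X^\delta)$.

Clearly $L_{\mathcal T}$ represents $\eta[S]$ for $S\in\mathcal T$. Conversely, suppose that $x_1,\ldots,x_n\in L_{\mathcal T}$ have Gram matrix $\eta[S']$ with $S'\in\mathcal B$. These vectors are too short to have a nonzero component in any $Z_{G,P}$, and $x_1,\ldots,x_{n-\rho}$ are too short to have one in any $Z_S$. By \eqref{miss}, one of the other vectors has a nonzero component in some $Z_S$. This gives \eqref{join}, whence $S'=S\in\mathcal T$. So the $2^{|\mathcal B|}$ sets $\mathcal E_n(L_{\mathcal T})$ are distinct. This completes the proof of Theorem \ref{general}.

\section{Exceptional sets of prescribed size}

In this section $n$ is as in Theorem \ref{main}, $k=n-r$, and $\delta=r(r+1)/2$.

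\begin{lem}\label{pair}
There are an indecomposable integral lattice $K$ of rank $k$ with $2K^\#\subseteq K$, and a lattice $\Lambda$ between $K$ and $K^\#$ with $[\Lambda:K]=2^r$, such that $K$ is the only integral lattice between $K$ and $\Lambda^\#$.
\end{lem}
\begin{proof}
Write $J(a)$ for the lattice $J$ with its form multiplied by $a$. For $n=6$ take $K=D_4$. For $n=13,21,25$ take $K=J^\#(2)$, where $J$ is $E_7$, $D_{10}A_1[1\,1]$, $D_6E_7[1\,1]$, respectively; these lattices $J$ are indecomposable of discriminant $2$. In all four cases take $\Lambda=K^\#$.

In the other cases $k=8$, $k=12$ or $k\ge14$, and there is an indecomposable unimodular lattice $U$ of rank $k$; see \cite{ek, om2} and \cite[Chapter 16]{cs}. Put $K=U(2)$, so that $K^\#=\frac12K$. If $n$ is even, take $\Lambda=K^\#$. If $n$ is odd, then $k\ne8$ and we can choose $U$ odd. This is automatic unless $8\mid k$, and then we may take $D_8\perp D_{k-8}$ enlarged by the glue vectors $[1\,2]$ and $[2\,1]$. Let $v\in U$ have odd norm, and define $\Lambda$ by $\Lambda^\#=K+\z\frac v2$. It has index $2$ in $K^\#$, and the norm of $\frac v2$ in $\q K$ is not an integer.
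\end{proof}

Fix $K$ and $\Lambda$. If $K(\frac12)$ is integral, then it is unimodular, and we denote it by $U$. Otherwise put $U=0$. An integral lattice is {\em admissible} if at most one of its indecomposable components is isometric to $U$. Let $\mathcal X$ be the set of classes of integral lattices of rank $n$ which are not represented by any admissible lattice with all components of rank less than $n$.

Choose a basis $x_1,\ldots,x_k$ of $K$ and vectors $g_1,\ldots,g_r$ generating $\Lambda/K$. Let $\eta$ be the $r$-head with entries $B(x_i,x_j)$ and $B(x_i,g_l)$.

\begin{prop}\label{obstruction}
Every positive definite matrix $\eta[S]$ belongs to $\mathcal X$.
\end{prop}
\begin{proof}
Let $L$ be admissible, with components $L_i$ and projections $\pi_i:L\to L_i$, and suppose that $L$ represents $\eta[S]$. Then $K\subseteq L$, and the projection of $L$ to $\q K$ contains $\Lambda$. Hence $L\cap\q K\subseteq\Lambda^\#$, and so $L\cap\q K=K$.

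Define self-adjoint maps $T_i$ on $\q K$ by $B(T_ix,y)=2B(\pi_ix,\pi_iy)$. They are semidefinite with sum $2$, and $T_iK\subseteq2K^\#\subseteq K$. The eigenvalues of $T_i-1$ lie in $[-1,1]$, and the product of the nonzero ones is an integer. So they belong to $\{0,\pm1\}$, and $(T_i-1)^2$ is an orthogonal projection preserving $K$. Since $K$ is indecomposable, either $T_i=1$ or $T_i$ is twice an orthogonal projection.

If some $T_i=1$, then the others have sum $1$, so a second one equals $1$. The two corresponding components contain $K(\frac12)=U$ and are therefore isometric to $U$, contrary to admissibility. Thus every $\frac12T_i$ is a projection, and taking traces gives $\sum_i\rank\pi_i(K)=k$. The orthogonal sum of the $\pi_i(K)$ contains $K$ and has the same rank, so it equals $L\cap\q K=K$. Hence $K\subseteq L_i$ for one $i$. Projection to $\q K$ maps the free group $L_i/K$ onto a subgroup of $K^\#/K$ containing $\Lambda/K\cong(\z/2\z)^r$. Therefore $\rank L_i\ge k+r=n$.
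\end{proof}

For lattices of rank $n$, write $N'\preceq N$ if there is an injective linear map $N\to N'$ which does not increase $Q$. In this case $\mu_i(N')\le\mu_i(N)$ for all $i$, and $dN'\le dN$ with equality only if $N'\cong N$. So $\preceq$ is a partial order on classes. The next proof uses the universal hulls of \cite[Section 5]{co}.

\begin{lem}\label{realize}
Every finite down-set $\mathcal E$ of $(\mathcal X,\preceq)$ which contains the unimodular classes in $\mathcal X$ is an $n$-exceptional set.
\end{lem}
\begin{proof}
Since $2k\ge n$, the only possible decomposable member of $\mathcal X$ is $U\perp U$. So all members of $\mathcal X\setminus\mathcal E$ are indecomposable. Consider the lattices $U\perp N_1\perp\cdots\perp N_t$ in which each $N_i$ is indecomposable, is not isometric to $U$, and either has rank less than $n$ or belongs to $\mathcal X\setminus\mathcal E$. Each class of rank $n$ outside $\mathcal E$ is represented by one of them. Any finite number of them are contained in another one. By \cite{kko}, a single such lattice $L$ represents all classes outside $\mathcal E$.

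Suppose that $L$ contains some $N\in\mathcal E$. If the projection of $N$ to some $N_i$ were injective, then $N_i\in\mathcal X\setminus\mathcal E$ and $N_i\preceq N$, which is impossible. So all these projections have rank less than $n$. None has a component isometric to $U$, because such a component would split $N_i$. Their orthogonal sum with $U$ is thus admissible and contains $N$. This contradicts $N\in\mathcal X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound follows from Theorem \ref{general}. For a large integer $X$, consider the matrices $\eta[S]$ such that all entries of $S-XI_r$ are at most $X/2r$ in absolute value. They lie in a fixed Siegel set, so they give $\gg X^\delta$ classes in $\mathcal X$. These classes satisfy
$$\mu_k\ll1,\qquad\mu_{k+1}\asymp\mu_n\asymp X,\qquad dN\asymp X^r.$$
By the pigeonhole principle, there is a set $\mathcal B$ of $\gg X^{\delta-1}$ of them on which $\mu_1+\cdots+\mu_n$ is constant, and whose discriminants lie in one interval $[D,2D)$.

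No two members of $\mathcal B$ are comparable. Indeed, suppose that $\phi:N\to N'$ shows that $N'\preceq N$, where $N,N'\in\mathcal B$. If independent vectors $v_i$ attain the minima of $N$, then $\sum Q(\phi v_i)\ge\sum\mu_i(N')=\sum Q(v_i)$. The semidefinite form $Q-Q\circ\phi$ therefore vanishes at every $v_i$, so it is zero. Then $dN/dN'$ is the square of an integer, and hence $N\cong N'$.

For $\mathcal T\subseteq\mathcal B$, let $\mathcal E_{\mathcal T}$ be the down-set of $\mathcal X$ generated by $\mathcal T$ and the unimodular classes in $\mathcal X$. Then $\mathcal E_{\mathcal T}\cap\mathcal B=\mathcal T$. Its members have $\mu_k\ll1$ and $\mu_n\ll X$, so $|\mathcal E_{\mathcal T}|\le CX^\delta$ for a constant $C$.

It remains to adjust the size. Let $\mathcal Y$ be the down-set of all classes in $\mathcal X$ with $\mu_{n-1}\le b$. For a suitable constant $b$ it is infinite, as we see by increasing the last diagonal entry of a fixed $\eta[S]$. Since $r\ge2$, it is disjoint from $\mathcal B$ for large $X$. Given a large $m$, let $X$ be the largest integer with $CX^\delta\le m$. Adjoin members of $\mathcal Y$ to $\mathcal E_{\mathcal T}$ one at a time, in order of increasing discriminant, until the size is $m$. The result is a down-set which meets $\mathcal B$ in $\mathcal T$, and it is exceptional by Lemma \ref{realize}. Thus $\log e_n(m)\gg|\mathcal B|\gg m^{1-1/\delta}$. The construction also shows that $\rho=r$.
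\end{proof}

\section{Exceptional sets in small ranks}

This section proves Theorem \ref{small}, and $n\ge1$ is now arbitrary. We use the following case of a result of Einsiedler, Lindenstrauss, Mohammadi and Wieser \cite[Corollary 2.3]{elmw}.

Let $V=\q^t$ carry a positive definite integral form with coefficients at most $h$ in absolute value, and let $W\ne0$ be a subspace of codimension at least $3$. Let $\mathcal G$ be the image of $\operatorname{Spin}_V(\mathbb A)$ in $SL_t(\mathbb A)$, and let $\mathcal H$ be the image of the pointwise stabilizer of $W$. Give their images $[\mathcal G]$ and $[\mathcal H]$ in $SL_t(\q)\backslash SL_t(\mathbb A)$ the invariant probability measures. There is an $a=a(t)>0$ such that, for every $C^1$ function $f$ of level $\ell$ on $[\mathcal G]$,
\begin{equation}\label{equi}
\Big|\int_{[\mathcal H]}f-\int_{[\mathcal G]}f\Big|\ll_t\mu_1(W\cap\z^t)^{-1/a}\,h^a\,\ell\,\|f\|_{C^1}.
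\end{equation}
The next proposition follows from this by the method of \cite{ev}, as is anticipated in \cite[Remark 2.2]{elmw}.

\begin{prop}\label{effective}
Let $F$ and $N$ be integral lattices containing $K$, where $\rank K<\rank N\le\rank F-3$. Suppose that the inclusion of $K$ extends to a primitive representation $\tau_p:N_p\to F_p$ for every $p$. If $F$ does not represent $N$, then the orthogonal complement of $K$ in $N$ has minimum at most $(2\,dK\,dF)^{C}$, where $C$ depends only on $\rank F$.
\end{prop}
\begin{proof}
By the theorems of Hasse--Minkowski and Witt, we may assume that $K\subseteq N\subseteq\q F$. Let $V$ be the orthogonal complement of $K$ in $\q F$, and put $W=V\cap\q N$. Isometries of $V$ act trivially on $K$. For almost all $p$, $N_p$ is a primitive sublattice of $F_p$, and we put $g_p=1$. For the other $p$, extend $\tau_p$ to $g_p\in O(V_p)$. As $W$ has codimension at least $3$, we may take $g_p$ with determinant and spinor norm $1$. Then $g=(g_p)\in\mathcal G$, and $N$ is primitive in $F'=g^{-1}F$.

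The lattice $J=F'\cap V$ has discriminant $\ell\le dK\,dF$. Use a reduced basis of $J$ for coordinates, so that $h\ll\ell$. Let $\mathcal K$ consist of the elements of $\mathcal G$ which preserve $J$ and act trivially on $J/\ell J$. They act trivially on $J^\#/J$, hence preserve $F'$.

The set $[\mathcal G]$ is a union of $(2\ell)^{O(1)}$ orbits of $\mathcal K$. Indeed, there are $(2\ell)^{O(1)}$ proper classes of lattices of discriminant $\ell$, by (R1). A rational rotation carrying one lattice of $\mathcal GJ$ to another has spinor norm represented by a positive divisor of $2\ell$, so each proper class gives at most $2\ell$ orbits of $\mathcal G\cap SL_t(\q)$ in $\mathcal GJ$. Finally, $\mathcal K$ has index at most $\ell^{t^2}$ in the stabilizer of $J$. The measures of the $\mathcal K$-orbits have bounded ratios, because finite subgroups of $SL_t(\q)$ have bounded order. So each has measure at least $(2\ell)^{-O(1)}$.

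Apply \eqref{equi} to the indicator function of $[g\mathcal K]$, whose $C^1$ norm is $1$. If the minimum of $W\cap J=W\cap N$ exceeds a suitable power of $2\ell$, we obtain $u=\gamma g\kappa\in\mathcal H$ with $\gamma\in SO(V)$ and $\kappa\in\mathcal K$. Then $N=uN\subseteq uF'=\gamma F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Let $|\mathcal E_n(L)|\le m$, and call a quantity {\em small} if it is at most $m^{O(1)}$. We begin with two remarks.

First, a maximal $\z_p$-lattice has $\ord_pd\le2$. Suppose that $G\in\Sym_n(\z_p)$ has $\ord_p\det G\le4$, and that $E\in p^7\Sym_n(\z_p)$. The binomial series for $T=(1+G^{-1}E)^{1/2}$ converges in $GL_n(\z_p)$, and $T^tGT=G+E$. If the first $k$ columns of $E$ vanish, then $T$ fixes the first $k$ basis vectors.

Second, suppose that the first $k<n$ rows of a positive definite $G\in\Sym_n(\z)$ have small entries, and that $q$ is small. Then $L$ represents a matrix with small entries which has the same first $k$ rows and is congruent to $G$ modulo $q$. To see this, reduce the lower right block modulo $q$ and add $tqI$ to it. There are $m+1$ small values of $t$ which give positive definite matrices, and these have distinct determinants.

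Next we show that $L$ contains a lattice $F_0$ of rank $n+3$ generated by vectors of small norm. Suppose that such a lattice has been found in some rank at most $n+2$, with discriminant $D$. Enlarge its space to a space $V$ of dimension $n+2$ by adding copies of $\langle1\rangle$. For some $p\mid2D$, the space $V_p$ fails to represent some space of dimension $n$ and discriminant $-D$. For $n\ge3$ any $p$ will do; for $n=1$ take $V_p$ anisotropic, and for $n=2$ take $V_p$ not hyperbolic. Apply the two remarks, with $k=0$, to a positive definite matrix congruent modulo $p^7$ to a maximal lattice on the missing space. We find a vector of small norm in $L$ outside the previous span. Induction gives $F_0$.

Now let $N\in\mathcal E_n(L)$ have index $p_0$ in a maximal lattice $M$, where $p_0$ is $1$ or a prime. We claim that $dN$ is small. We treat $p_0=1$ first, so that in the other case $dM$ is known to be small. Take a reduced basis of $N$, suppose that its first $k$ vectors have small norm, where $0\le k<n$, and let $K$ be their span. Put $q=(2\,dK\,dF_0)^7$. If $p_0>1$ we may assume that $p_0\nmid q\,dM$, since otherwise the claim holds.

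By the second remark, $L$ contains a lattice $N'\supseteq K$ with a small Gram matrix which agrees with that of $N$ in the first $k$ rows and modulo $q$. Put $F=F_0+N'$; its discriminant is small. For $p\mid q$, the inclusion $K\to F$ extends to $N_p$ by the first remark. For $p\nmid q$, the lattice $K_p$ is unimodular, and its complement in $F_p$ has a unimodular component of rank at least $n-k+3$. So the inclusion extends to $M_p$. For $p\ne p_0$, these extensions are primitive on $N_p=M_p$ by maximality. For $p=p_0$, the complement of $M_p$ contains a unimodular lattice of rank $3$, so it is isotropic and Lemma \ref{cyclic} applies. Proposition \ref{effective} now shows that $\mu_{k+1}(N)$ is small. The claim follows by induction on $k$.

An integral overlattice of an exception is again an exception. If $p$ divides the index of an exception in a maximal lattice $M$, then some intermediate lattice has index $p$ in $M$, so $p$ is small by the claim. List $\mathcal E_n(L)$ in order of increasing discriminant. Each term either has small discriminant or is a sublattice of small prime index in an earlier term. There are $m^{O(1)}$ choices at each step, and hence $e_n^*(m)\le m^{O(m)}$.

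Finally, put $t=\lfloor m/3\rfloor$ and $a=m-t\ge2t$. Let $\mathcal E$ consist of $1,\ldots,a$ and any $t$ of the integers $a+1,\ldots,2a$. The set of positive integers outside $\mathcal E$ is closed under addition. So the diagonal lattice whose entries form a criterion set for it has exceptional set $\mathcal E$. Therefore $e_1(m)\ge\binom at\ge2^t$.
\end{proof}

\end{document}
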